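\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[centering,top=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calV}{\mathcal V}
\newcommand{\calH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\numberwithin{equation}{section}

\title[Uniform filling implies strong irreducibility]{Uniform filling implies strong irreducibility for planar shifts of finite type}
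\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a nonempty shift of finite type on $\Z^2$. Suppose that a square of side $n$ can be transplanted from any point of $X$ into any other point by rewriting a collar of width $o(\log n)$. We prove that $X$ is strongly irreducible. In particular, the uniform filling property and strong irreducibility are the same condition for planar shifts of finite type. The proof attaches a finite group to $X$ and produces a finite certificate, so strong irreducibility is semi-decidable in the plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\calA$ be a finite alphabet and let $X\subset\calA^{\Z^2}$ be a subshift, that is, a closed translation invariant set. It is a \emph{shift of finite type} (SFT) if it is defined by finitely many forbidden finite patterns. The subshift $X$ is \emph{strongly irreducible} if there is $g\ge0$ such that, for all $A,B\subset\Z^2$ with $\dist(A,B)>g$ and all $x,y\in X$, some $z\in X$ satisfies
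\begin{equation}
\label{eq:SI}
z|_A=x|_A\quad\text{and}\quad z|_B=y|_B .
\end{equation}
It has the \emph{uniform filling property} of Robinson and \c{S}ahin \cite{RS} if this holds whenever $A$ is a rectangle and $B$ is the set of points at distance greater than $g$ from $A$.

Strong irreducibility implies uniform filling. The converse is not formal. One can cover a set $A$ by rectangles and transplant them one after another, but each rectangle brings a collar which spoils its predecessors, so seams remain inside $A$. Both conditions belong to the hierarchy of mixing properties described by Boyle, Pavlov and Schraudner \cite{BPS}. As far as we know, it has been an open question, in every dimension $d\ge2$, whether they coincide for shifts of finite type. We show that in the plane they do, and that much less than uniform filling is enough.

Let $\Lambda_n:=[-n,n]^2\cap\Z^2$. The \emph{filling function} $\phi_X(n)\in\{0,1,\dots,\infty\}$ is the least $\ell$ such that for all $x,y\in X$ there is $z\in X$ with
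\begin{equation}
\label{eq:filling}
z=x\ \text{on }\Lambda_n\quad\text{and}\quad z=y\ \text{outside }\Lambda_{n+\ell}.
\end{equation}

\begin{maintheorem}
\label{thm:A}
For a nonempty shift of finite type $X$ on $\Z^2$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $X$ is strongly irreducible.
\item $X$ has the uniform filling property.
\item $\phi_X(n)=o(\log n)$ as $n\to\infty$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The finite type hypothesis cannot be dropped (Proposition~\ref{prop:example}). Our argument is two-dimensional, and we do not settle the corresponding question on $\Z^d$ for $d\ge3$.
\end{remark}

We derive Theorem~\ref{thm:A} in Section~\ref{sec:proof} from a structural statement, Theorem~\ref{thm:precise}. One consequence is a gap in the possible growth of filling functions.

\begin{corollary}
\label{cor:gap}
For a nonempty shift of finite type $X$ on $\Z^2$, either $\phi_X$ is bounded or $\limsup_{n\to\infty}\phi_X(n)/\log n>0$.
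\end{corollary}

Condition \eqref{eq:SI} involves infinitely many shapes, and it concerns patterns which extend to the whole plane, an undecidable matter in general. Nevertheless, whenever it holds, a finite computation confirms it.

\begin{maintheorem}
\label{thm:B}
There is an algorithm which, given an alphabet and a finite list of forbidden patterns on $\Z^2$, halts exactly when the resulting shift is nonempty and strongly irreducible. No algorithm decides this property.
\end{maintheorem}

The next three subsections describe the earlier work on which we build.

\subsection{Gluing conditions for multidimensional shifts}

On $\Z$, a topologically mixing SFT is strongly irreducible. On $\Z^2$ this fails, and several uniform conditions have taken the place of mixing. Burton and Steif \cite{BS} studied measures of maximal entropy under strong irreducibility, and Hochman and Meyerovitch \cite{HM} showed that it makes the entropy of an SFT computable. Robinson and \c{S}ahin \cite{RS} used uniform filling to model ergodic $\Z^d$-actions inside SFTs. Boyle, Pavlov and Schraudner \cite{BPS} worked with the weaker condition of block gluing, in which $A$ and $B$ are both rectangles.

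In the plane each of these conditions gives an SFT a doubly periodic point, by a pigeonhole argument which goes back to Ward \cite{Ward} and Lightwood \cite{Lightwood}. Hochman \cite{Hochman} showed that strongly irreducible subshifts which are not of finite type may have no periodic point. The same pigeonhole principle is our main tool. We use it to bend and move thin defects, and not only to close up a torus.

\subsection{Gluing at a rate}

Gangloff and Sablik \cite{GS} let the gap in block gluing grow with the size $n$ of the blocks. They proved that a gap $o(\log n)$ still forces a periodic point, while a linear gap does not. Lemma~\ref{lem:normal} below is their argument. Gangloff, Hellouin de Menibus and Oprocha \cite{GHO} found an SFT whose block gluing gap is of order $\log n$. Corollary~\ref{cor:gap} concerns filling, where the whole exterior of the square is prescribed. It shows that in this setting a sublogarithmic rate improves itself to a bounded one.

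\subsection{Groups of tilings and finite-size criteria}

Groups which measure obstructions to tiling appear in the work of Conway and Lagarias \cite{CL}, Geller and Propp \cite{GP} and Schmidt \cite{Schmidt}. Pivato \cite{Pivato} used such invariants to classify defects. The group of Section~\ref{sec:group} is of the same kind. What we need from it is that it is finite and that it is the \emph{only} obstruction to joining thin defects.

Our theorems also have a counterpart in statistical mechanics. Dobrushin and Shlosman \cite{DS} gave finite-size criteria for complete analyticity. Martinelli, Olivieri and Schonmann \cite{MOS} proved that weak mixing implies strong mixing on squares in two dimensions, using the fact that the boundary of a planar region is one-dimensional. We use that fact as well, but none of their estimates.

\subsection{Strategy}

After grouping sites into blocks, we may suppose that the constant configuration $0$ belongs to $X$. It is then enough to \emph{cut off} a point $x\in X$, that is, to find a point which equals $x$ on a given set $A$ and vanishes at a bounded distance from $A$.

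By filling, we can erase $x$ on a grid of large squares. What remains is a network of long thin bands. A long thin band contains two equal cross-sections, so it can be continued periodically. We call the resulting point of $X$ a \emph{wire}.

If we erase a square in the middle of a wire, the wire is diverted through the collar of the square. The sides of the collar are again long thin bands, so we can cut them and lengthen them. In this way wires can be bent, moved sideways and made thinner. It follows that wires, up to mutual conversion, form a finite monoid under juxtaposition. Transplanting a piece of wire into the zero configuration shows that this monoid is a group.

\begin{theorem*}[Structure theorem, informal]
There is a finite group $G$, and every wire has a class in $G$. Four wires arriving from the west, south, north and east can be joined if and only if their classes satisfy $g_Wg_S=g_Ng_E$. Propositions~\ref{prop:group} and~\ref{prop:junction} give the exact statement.
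\end{theorem*}

The classes along the network are therefore the differences of a $G$-valued potential. We replace this potential by the identity away from $A$ and rebuild the network there. This cuts off $x$, whatever the shape of $A$.

\subsection{Organisation}

Section~\ref{sec:prelim} sets up the notation and reduces the problem to shifts which contain the zero configuration. Section~\ref{sec:cert} defines certificates and shows that they imply strong irreducibility. Section~\ref{sec:wires} develops the operations on wires, and Section~\ref{sec:group} constructs the group. Section~\ref{sec:proof} builds a certificate and proves the main theorems. Section~\ref{sec:limits} discusses the hypotheses.

\section{Notation, pointed shifts and pasting}
\label{sec:prelim}

This section contains the conventions, the reduction and three elementary ways of producing points of $X$.

\subsection{Notation}

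\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=*]
\item \emph{Geometry.} Intervals are intervals of integers, and distances are taken in the maximum norm. For $A\subset\Z^2$, the set $A^{+c}$ consists of the points at distance at most $c$ from $A$. Row $j$ is $\Z\times\{j\}$ and column $i$ is $\{i\}\times\Z$. A \emph{window} is a translate of $\{0,1\}^2$.
\item \emph{Translations.} For $v\in\Z^2$ we put $(\tau^vx)(p):=x(p-v)$. For $s\in\Z$ we abbreviate $\tau^s:=\tau^{(s,0)}$.
\item \emph{Pointed shifts.} A \emph{pointed shift} is given by an alphabet of $K\ge2$ symbols, one of which is called $0$, and a set of allowed window patterns which contains the zero pattern. A pattern is \emph{admissible} if it is allowed on every window contained in its domain. The shift $X$ consists of the admissible patterns on $\Z^2$. The \emph{support} of a pattern is the set where it is not $0$.
\end{enumerate}

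\subsection{Reduction to pointed shifts}

Let $X\subset\calA^{\Z^2}$ be an SFT whose forbidden patterns fit in a square with $r+1$ sites on a side, where $r\ge1$. Adding an unused symbol if necessary, we assume $|\calA|\ge2$. For $P>r$, let $X^{[P]}$ be the shift obtained by regarding the pattern on each block $Pa+[0,P-1]^2$, $a\in\Z^2$, as one symbol. It is defined by conditions on windows. A point of $X$ fixed by $P\Z^2$ becomes a constant configuration, and it makes $X^{[P]}$ a pointed shift.

\begin{lemma}
\label{lem:normal}
Let $X$ be a nonempty SFT as above.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $X^{[P]}$ is strongly irreducible, then so is $X$.
\item If $\phi_X(n)=o(\log n)$, then $X$ has a point fixed by $P\Z^2$ for some $P>r$, and $\phi_{X^{[P]}}(n)=o(\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dist(A,B)>P(g+1)$, then the indices of the blocks meeting $A$ are at distance greater than $g$ from those of the blocks meeting $B$. This gives (i).

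For (ii), choose $n\ge r$ such that $\ell:=\phi_X(n)$ satisfies $2n+2-r>|\calA|^{r(\ell+2r)}$, and put $k:=\ell+r$. Take $y\in X$ and apply \eqref{eq:filling} with $x=\tau^{(0,k)}y$. The resulting point satisfies
$$
z(i,j)=z(i,j+k)\quad\text{for }|i|\le n\text{ and }-n-k\le j<-n-k+r .
$$
Let $J:=[-n-k,-n+r-1]$, an interval with $\ell+2r$ elements. By the choice of $n$, two of the rectangles $[i,i+r-1]\times J$ with $-n\le i\le n-r+1$ carry the same pattern, say for $i<i'$. So the restriction of $z$ to $[i,i'+r-1]\times J$ extends to a configuration with periods $(i'-i,0)$ and $(0,k)$. Every square with $r+1$ sites on a side is congruent, modulo these periods, to a square inside that rectangle. Hence the extension lies in $X$.

Finally, comparing squares of blocks with squares of sites gives $\phi_{X^{[P]}}(n)\le\phi_X((n+1)P)+1$.
\end{proof}

\subsection{Pasting}

Let $X$ be a pointed shift. Each of the following rules is verified one window at a time.

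\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item\label{P:sum} \emph{Sums.} If the supports of $y,z\in X$ are at distance at least $2$, then their superposition $y+z$ lies in $X$.
\item\label{P:splice} \emph{Splicing.} If $y,z\in X$ agree on a row, then the configuration equal to $y$ on one side of this row and to $z$ on the other side lies in $X$. The same holds for columns.
\item\label{P:band} \emph{Closing a band.} A \emph{vertical band} of an admissible pattern $z$ is a rectangle $I\times J$ such that $z$ vanishes on $\{\min I-1,\max I+1\}\times J$. If $|J|>K^{|I|}$, then $z$ has the same word on $I\times\{c\}$ and $I\times\{c'\}$ for some $c<c'$ in $J$ with $c'-c\le K^{|I|}$. Let $w$ agree with $z$ on $I\times[c,c']$, have period $(0,c'-c)$ and vanish outside $I\times\Z$. Then $w\in X$. We call $w$ a \emph{closing} of the band and $I\times\{c\}$ its \emph{cut}. Horizontal bands are treated in the same way.
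\end{enumerate}

We use \ref{P:band} as follows. Suppose that some cuts divide the support of $z$ into pieces which touch only at the cuts. We may keep one piece, erase the others, and continue each of its cut bands by the closing. We may also move two pieces apart along parallel bands, by a common multiple of the periods of the closings, and fill the gaps with the closings. In all our applications the added parts stay away from each other and meet the pieces only at the cuts. Every window of the new configuration is then zero, or a translate of a window of $z$ or of a closing. So the new configuration lies in $X$.

\section{Certificates}
\label{sec:cert}

Throughout this section $X$ is a pointed shift. We isolate a finite structure which forces strong irreducibility.

Let $M,t\ge1$ be integers with $n:=M-t-1\ge1$. A \emph{row word} is a word indexed by $[-M,M]$ which is row $0$ of an admissible pattern on $[-M,M]\times[-n,n]$ supported in $[-t,t]\times[-n,n]$. \emph{Column words} are defined by exchanging the two coordinates. The \emph{sides} of a pattern on $\Lambda_M$ are its restrictions to column $-M$, row $-M$, row $M$ and column $M$. We always list them in this order: west, south, north, east.

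\begin{definition}
\label{def:cert}
A \emph{certificate} for $X$ consists of $M$ and $t$ as above, a finite group $G$, a map from the row words onto $G$ and a map from the column words onto $G$. Both maps are written $\sigma\mapsto[\sigma]$ and send the zero word to $1$. We require the following.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item\label{C:erase} For every $y\in X$ there is $z\in X$ which vanishes on $\Lambda_n$ and equals $y$ outside $\Lambda_{n+2t+1}$.
\item\label{C:cell} Let $\sigma_W,\sigma_E$ be column words and let $\sigma_S,\sigma_N$ be row words. There is an admissible pattern on $\Lambda_M$ with sides $\sigma_W,\sigma_S,\sigma_N,\sigma_E$ if and only if
\begin{equation}
\label{eq:relation}
[\sigma_W][\sigma_S]=[\sigma_N][\sigma_E].
\end{equation}
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:cert}
A pointed shift which has a certificate is strongly irreducible.
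\end{proposition}

\begin{proof}
Put $L:=2M$. The \emph{cells} are the squares $La+\Lambda_M$ with $a\in\Z^2$. Neighbouring cells share a side, and every window lies in a cell. The \emph{faces} are the squares $p+\Lambda_n$, where $p$ is a corner of a cell. Neighbouring faces are separated by $2t+1$ rows or columns. Fix $x\in X$ and a nonempty set $A\subset\Z^2$. The argument has four steps.

\step{1}{There are $x',y\in X$ such that $x'=x$ on $A$, $y=x'$ outside $A^{+2L}$, and $y$ vanishes on every face.}

By \ref{C:erase} we can erase any face, changing only sites within distance $2t+1$ of it. This does not affect the other faces. Starting from $x$, erase one after another all faces at distance greater than $L$ from $A$. Each site changes finitely many times, so the process converges to a point $x'\in X$, and $x'=x$ on $A$. Now erase the remaining faces in the same way, and call the limit $y$. Since $2n+2t+1<L$, this second stage changes only sites of $A^{+2L}$.

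\step{2}{The sides of the cells of $y$ are described by a potential.}

As $y$ vanishes on the faces, it has a row word on each horizontal side of a cell and a column word on each vertical side. Orient horizontal sides to the east and vertical sides to the south. By \ref{C:cell}, the two oriented paths from the north-west corner of a cell to its south-east corner have the same product of labels. The plane is simply connected, so there is a map $\gamma$ from the corners to $G$ such that the word $\sigma$ of $y$ on the side from $p$ to $p'$ satisfies $[\sigma]=\gamma(p)^{-1}\gamma(p')$.

\step{3}{There is $z\in X$ which equals $y$ on $A^{+3L}$ and is supported in $A^{+5L}$.}

Call a cell \emph{kept} if it meets $A^{+3L}$. Let $\gamma':=\gamma$ at the corners of kept cells and $\gamma':=1$ at all other corners. On the kept cells let $z:=y$. On a side from $p$ to $p'$ which belongs to no kept cell, write a word with label $\gamma'(p)^{-1}\gamma'(p')$, choosing the zero word if this label is $1$. All these words vanish at the corners.

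Now every cell satisfies \eqref{eq:relation}. By \ref{C:cell} we can fill each cell which is not kept with an admissible pattern, and we use the zero pattern when its four sides are zero. This defines $z\in X$. A cell which shares no corner with a kept cell has zero sides, so $z$ is supported in $A^{+5L}$.

\step{4}{Conclusion.}

The points $x'$ and $z$ agree on $A^{+3L}\setminus A^{+2L}$. So the configuration $x_A$ equal to $x'$ on $A^{+3L}$ and to $z$ elsewhere lies in $X$. It equals $x$ on $A$ and is supported in $A^{+5L}$.

Given $\tilde x\in X$ and a nonempty $B$ with $\dist(A,B)>10L+1$, construct $\tilde x_B$ in the same way. By \ref{P:sum}, the point $x_A+\tilde x_B$ lies in $X$. It equals $x$ on $A$ and $\tilde x$ on $B$.
\end{proof}

\begin{lemma}
\label{lem:check}
There is an algorithm which, given a pointed shift and a candidate certificate, halts exactly when the candidate is a certificate.
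\end{lemma}

\begin{proof}
Every requirement except \ref{C:erase} involves finitely many finite patterns. Put $k:=n+2t+1$. Call a pattern on the ring $\Lambda_{k+1}\setminus\Lambda_k$ \emph{good} if it extends to an admissible pattern on $\Lambda_{k+1}$ which vanishes on $\Lambda_n$. This is decidable, and \ref{C:erase} says that every point of $X$ is good on the ring. By compactness, this holds exactly when, for some $R>k$, every admissible pattern on $\Lambda_R$ is good on the ring. The algorithm searches for such an $R$.
\end{proof}

\section{Wires}
\label{sec:wires}

In Sections~\ref{sec:wires} and~\ref{sec:group}, $X$ is a pointed shift on $K$ symbols, and there is $n_0$ such that
\begin{equation}
\label{eq:H}
1\le\ell(n)\quad\text{and}\quad\phi_X(n)\le\ell(n)\quad\text{for all }n\ge n_0,\qquad\text{where }\ell(n):=\Bigl\lfloor\frac{\log_Kn}{100}\Bigr\rfloor .
\end{equation}
In particular $n_0\ge2^{100}$ and $\ell(n)<K^{\ell(n)}\le n^{1/100}$ for $n\ge n_0$. Hypothesis \eqref{eq:H} also holds for the images of $X$ under the symmetries of the square. So every statement proved for one direction holds for the other three.

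\subsection{Conversions and junctions}

\begin{definition}
A \emph{vertical wire} is a point $w\in X$ which is supported in $[-t,t]\times\Z$ for some $t\ge0$ and has a period $(0,d)$ with $d\ge1$. The least such $t$ is its \emph{radius}.

A \emph{conversion} from a vertical wire $u$ to a vertical wire $v$, in the rows $[c,c']$, is a point of $X$ supported in a vertical strip which equals $u$ on the rows $j\le c$ and equals $v$ on the rows $j\ge c'$. We write $u\to v$ if there is a conversion from $u$ to $v$, and $u\sim v$ if $u\to v$ and $v\to u$.

Horizontal wires and their conversions, from west to east, are defined by exchanging the coordinates.
\end{definition}

A conversion from $u$ to $v$ can be translated along the wires by any common multiple of their periods. Together with \ref{P:splice}, this shows that $\to$ is transitive. So $\sim$ is an equivalence relation, and it is preserved by translations. By \ref{P:splice}, two vertical wires which agree on a row are equivalent.

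\begin{definition}
Let $w_W,w_E$ be horizontal wires and let $w_S,w_N$ be vertical wires. The quadruple $(w_W,w_S,w_N,w_E)$ is a \emph{junction} if there are $z\in X$ and an integer $\rho$, larger than the four radii, such that $z$ equals $w_W$ on the columns $i<-\rho$, $w_S$ on the rows $j<-\rho$, $w_N$ on the rows $j>\rho$, and $w_E$ on the columns $i>\rho$. We say that $z$ \emph{realises} the junction with \emph{core} $\Lambda_\rho$.

For a horizontal wire $h$ and a vertical wire $v$, we write $h\approx v$ if $(0,v,0,h)$ and $(h,0,v,0)$ are both junctions.
\end{definition}

The core can always be enlarged, and a translate of a junction is a junction. For vertical wires, $u\to v$ means that $(0,u,v,0)$ is a junction. The definition of $\approx$ is unchanged when the two coordinates are exchanged.

\subsection{Splitting, moving and bending a wire}

The three basic operations all come from erasing one square.

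\begin{lemma}
\label{lem:open}
Let $w$ be a vertical wire of radius at most $t$, let $n\ge\max\{n_0,2t\}$ and let $\ell:=\ell(n)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{O:split} There are vertical wires $u_1$ and $u_2$, supported in the columns $[-n-\ell,-n-1]$ and $[n+1,n+\ell]$ respectively, with conversions from $w$ to $u_1+u_2$ and back. Both conversions are in the rows $[-2n,2n]$ and are supported in the columns $[-2n,2n]$.
\item\label{O:move} There is an integer $d\in[1,n]$ such that, for every $s\in d\Z$, there is a conversion from $w$ to $\tau^sw$ in the rows $[-2n,2n]$ which is supported in the columns $[\min\{0,s\}-2n,\max\{0,s\}+2n]$. In particular $w\sim\tau^sw$.
\item\label{O:bend} There is a horizontal wire $h$ with $h\approx w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:H} there is $z\in X$ which vanishes on $\Lambda_n$ and equals $w$ outside $\Lambda_{n+\ell}$. Its support lies in the union of the frame $\Lambda_{n+\ell}\setminus\Lambda_n$ and two rays of $w$, one below the frame and one above it. The frame contains two vertical bands, the \emph{posts}
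$$
[-n-\ell,-n-1]\times[-n,n]\quad\text{and}\quad[n+1,n+\ell]\times[-n,n].
$$
It also contains four horizontal bands, the \emph{arms} $I\times J$, where
$$
I\in\{[-n,-t-1],\,[t+1,n]\}\quad\text{and}\quad J\in\{[-n-\ell,-n-1],\,[n+1,n+\ell]\}.
$$
Each of these six bands has thickness $\ell$ and length at least $n/2>K^\ell$. By \ref{P:band} it has a closing, of period at most $n^{1/100}$.

For \ref{O:split}, let $u_1,u_2$ be the closings of the posts. Their cuts divide the support of $z$ into a lower and an upper piece. The lower piece, continued upwards by $u_1$ and $u_2$, is a conversion from $w$ to $u_1+u_2$. The upper piece, continued downwards, is a conversion from $u_1+u_2$ to $w$.

For \ref{O:bend}, cut instead the upper left arm and the lower right arm, and let $h$ be the sum of their closings. The two cuts divide the support of $z$ into two pieces. The left piece contains the left post and the lower ray, and the right piece contains the right post and the upper ray. The left piece, continued eastwards by $h$, realises $(0,w,0,h)$. The right piece, continued westwards by $h$, realises $(h,0,w,0)$.

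For \ref{O:move}, let $d\le n^{4/100}$ be the product of the periods of the four arm closings. If $s\ge0$, use the two pieces of the previous paragraph. Move the right piece by $(s,0)$ and fill the two gaps with the closings. The lower ray stays in place and the upper ray moves by $s$, so we obtain the required conversion. If $s<0$, cut the other two arms. The upper ray then belongs to the left piece, and we move this piece by $(s,0)$. Translating the conversion for $-s$ by $(s,0)$ gives one from $\tau^sw$ to $w$, supported in the same columns as the conversion for $s$.
\end{proof}

Applying the lemma to a translate of $w$, we may centre the square at any point, provided that $t$ bounds the distance from the support of $w$ to the central column.

\subsection{Thinning a wire}

For an integer $D$, let $\calV$ be the set of vertical wires of radius at most $D$ which have a period at most $K^{2D+1}$. Let $\calH$ be the corresponding set of horizontal wires. Both sets are finite. We fix $D$ so large that the next lemma holds in all four directions.

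\begin{lemma}
\label{lem:thin}
The following holds if $D$ is large enough. Let $t\ge D$, let $w$ be a vertical wire of radius at most $t$, and let $c\in\Z$. Then there are $w'\in\calV$ with $w'\sim w$ and a conversion from $w$ to $w'$ in the rows $[c,c+18t+K^{2D+1}]$ which is supported in the columns $[-4t,4t]$.
\end{lemma}

\begin{proof}
Suppose first that $t>D$. We convert $w$, in the rows $[c,c+9t]$ and the columns $[-4t,4t]$, to an equivalent wire of radius at most $t/2$.

Apply Lemma~\ref{lem:open}\ref{O:split} with $n=2t$ and with the square centred at $(0,c+4t)$. This converts $w$ to an equivalent wire $u_1+u_2$ in the rows $[c,c+8t]$. The support of $u_2$ lies within distance $\ell(2t)$ of column $2t+1$.

Put $n':=\lceil\sqrt t\,\rceil$. If $D$ is large, then $n'\ge\max\{n_0,2\ell(2t)\}$ and $5n'\le t/2$. Apply Lemma~\ref{lem:open}\ref{O:move} to $u_2$, with $n'$ in place of $n$ and with the square centred at $(2t+1,c+8t+2n')$. The admissible shifts form a progression of step at most $n'$. So we can move $u_2$ to the left until its central column lies in $[3n',4n']$. This conversion and its reverse are supported in the columns $[n',4t]$.

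Move $u_1$ to the right in the same way, within the columns $[-4t,-n']$. By \ref{P:sum} the two conversions can be added, and so can their reverses. We have reached an equivalent wire of radius at most $4n'+\ell(2t)\le t/2$, no later than row $c+8t+4n'\le c+9t$.

Repeat this step with $\lfloor t/2\rfloor$ in place of $t$, and so on, until the radius is at most $D$. In total at most $18t$ rows are used. The next $K^{2D+1}+1$ rows of the resulting wire, in the columns $[-D,D]$, form a band. Its closing $w'$ lies in $\calV$ and agrees with that wire on a row. Splicing along this row completes the conversion.
\end{proof}

\section{The group of wires}
\label{sec:group}

Let $G$ be the set of equivalence classes $[w]$ of vertical wires. It is finite by Lemma~\ref{lem:thin}, and $\to$ induces a partial order $\le$ on it. In this section we make $G$ a group and use it to decide which quadruples are junctions.

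\subsection{Juxtaposition}

Wires which lie close together may have no room to move independently. So we multiply classes by placing representatives far apart.

\begin{lemma}
\label{lem:monoid}
Let $w_1,\dots,w_k$ be vertical wires. There are $q,R\ge1$ such that the class of
$$
\tau^{s_1}w_1+\dots+\tau^{s_k}w_k
$$
is the same for all $s_1,\dots,s_k\in q\Z$ with $s_{i+1}-s_i\ge2R+2$. This class depends only on $[w_1],\dots,[w_k]$. The case $k=2$ makes $G$ a monoid with identity $1=[0]$, in which the class above is the product $[w_1]\cdots[w_k]$. Multiplication is monotone in each factor.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:open}\ref{O:move} there is $q$ with $w_i\sim\tau^qw_i$ for all $i$. Choose $R$ such that conversions in both directions between $w_i$ and $\tau^qw_i$ are supported in the columns $[-R,R]$. By \ref{P:sum}, increasing one $s_i$ by $q$ in an allowed tuple does not change the class. Any two allowed tuples can be increased to a common one through allowed tuples, by increasing first $s_k$, then $s_{k-1}$, and so on. This proves the first assertion. The class does not depend on the choice of $q$ and $R$, since two choices have allowed tuples in common.

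Suppose that $w_i\to w_i'$ for all $i$. For sufficiently divisible and sufficiently separated $s_i$, the translated conversions can be added, and so $\sum_i\tau^{s_i}w_i\to\sum_i\tau^{s_i}w_i'$. This shows both that the class depends only on the $[w_i]$ and that it is monotone.

Both ways of bracketing a product of three classes are represented by a sum of three sufficiently separated and divisible translates. So multiplication is associative. Finally $[0]$ is an identity because $\tau^sw\sim w$ for sufficiently divisible $s$.
\end{proof}

\begin{proposition}
\label{prop:group}
The monoid $G$ is a finite group, and $u\to v$ implies $u\sim v$.
\end{proposition}

\begin{proof}
Let $w$ be a vertical wire of radius $t$, let $n\ge\max\{n_0,2t\}$ and let $\ell:=\ell(n)$. By \eqref{eq:H} there is $z\in X$ which equals $w$ on $\Lambda_n$ and vanishes outside $\Lambda_{n+\ell}$. The posts and arms from the proof of Lemma~\ref{lem:open} are also bands of this $z$. Let $u_1,u_2$ be closings of the posts.

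Cut the four arms, and let $s\ge0$ be a multiple of the periods of their closings. Move the piece containing the left post by $(-s,0)$ and the piece containing the right post by $(s,0)$, and fill the gaps. This gives a finitely supported point of $X$. Cut this point along its two posts and along row $0$ of $w$, and put
$$
v:=\tau^{-s}u_1+w+\tau^su_2 .
$$
The lower piece, continued upwards by $v$, shows that $0\to v$. The upper piece, continued downwards by $v$, shows that $v\to0$. Taking $s$ large and sufficiently divisible, we obtain $[u_1][w][u_2]=1$.

In a finite monoid a one-sided inverse is an inverse. Hence $[u_1]$ and $[u_2]$ are invertible, and therefore so is $[w]$. Thus $G$ is a group.

If $u\to v$, then $g:=[u]^{-1}[v]$ satisfies $1\le g$. By monotonicity $1\le g\le g^2\le\dots\le g^{|G|}=1$. So $g=1$.
\end{proof}

\subsection{Junctions}

We need three ways of combining junctions.

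\begin{lemma}
\label{lem:compose}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{J:replace} A junction remains a junction when one of its wires is replaced by an equivalent parallel wire.
\item\label{J:side} If $(h,b,u,h')$ and $(h',b',u',h'')$ are junctions, then so is $(h,b'',u'',h'')$ for all vertical wires with $[b'']=[b][b']$ and $[u'']=[u][u']$.
\item\label{J:stack} If $(h,b,v,0)$ and $(0,v,u,h')$ are junctions, then so is $(h,b,u,h')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{J:replace}, translate a conversion far along the ray in question, and splice it in outside the core.

For \ref{J:side}, let $s$ be large and a multiple of the periods of $h'$ and $h''$. Translate a realisation of the second junction by $(s,0)$. It agrees with a realisation of the first on a column between the two cores, where both equal $h'$. Splicing along this column realises $(h,b+\tau^sb',u+\tau^su',h'')$. Take $s$ sufficiently divisible and apply Lemma~\ref{lem:monoid} and \ref{J:replace}.

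For \ref{J:stack}, let $s$ be large and a multiple of the periods of $v$ and $u$. Translate a realisation of the second junction by $(0,s)$ and splice along a row between the cores. This realises $(h,b,u,\tau^{(0,s)}h')$. By the horizontal form of Lemma~\ref{lem:open}\ref{O:move}, $\tau^{(0,s)}h'\sim h'$ for sufficiently divisible $s$. Now apply \ref{J:replace}.
\end{proof}

By the horizontal form of Lemma~\ref{lem:open}\ref{O:bend}, for every horizontal wire $h$ there is a vertical wire $\bar h$ with $h\approx\bar h$.

\begin{proposition}
\label{prop:junction}
The class $[h]:=[\bar h]$ does not depend on the choice of $\bar h$. A quadruple $(w_W,w_S,w_N,w_E)$ is a junction if and only if
\begin{equation}
\label{eq:junction}
[w_W][w_S]=[w_N][w_E].
\end{equation}
Moreover, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{G:conv} If $h,h'$ are horizontal wires and $h\to h'$, then $[h]=[h']$.
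\item\label{G:onto} Every element of $G$ is the class of a wire in $\calV$ and of a wire in $\calH$.
\item\label{G:period} There is $q\ge1$ such that translations by $q\Z^2$ preserve the class of every wire.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose any vertical wires $\bar w_W,\bar w_E$ with $w_W\approx\bar w_W$ and $w_E\approx\bar w_E$. We prove the criterion with these choices, and then the remaining assertions.

\step{1}{A junction satisfies $[\bar w_W][w_S]=[w_N][\bar w_E]$.}

Apply Lemma~\ref{lem:compose}\ref{J:side} twice, to the junctions
$$
(0,\bar w_W,0,w_W),\qquad(w_W,w_S,w_N,w_E),\qquad(w_E,0,\bar w_E,0).
$$
The result is a junction $(0,b,u,0)$ with $[b]=[\bar w_W][w_S]$ and $[u]=[w_N][\bar w_E]$. So $b\to u$, and $[b]=[u]$ by Proposition~\ref{prop:group}.

\step{2}{A quadruple with $[\bar w_W][w_S]=[w_N][\bar w_E]$ is a junction.}

Let $v$ be a vertical wire in this common class. Lemma~\ref{lem:compose}\ref{J:side}, applied to $(w_W,0,\bar w_W,0)$ and $(0,w_S,w_S,0)$, shows that $(w_W,w_S,v,0)$ is a junction. Applied to $(0,w_N,w_N,0)$ and $(0,\bar w_E,0,w_E)$, it shows that $(0,v,w_N,w_E)$ is a junction. Lemma~\ref{lem:compose}\ref{J:stack} combines the two.

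\step{3}{The remaining assertions hold.}

If $h\to h'$, then $(h,0,0,h')$ is a junction. By Step~1, $[\bar h]=[\bar h']$ for all choices of $\bar h$ and $\bar h'$. The case $h'=h$ shows that $[h]$ is well defined, and the general case is \ref{G:conv}. Steps~1 and~2 now give the criterion \eqref{eq:junction}.

By Lemma~\ref{lem:open}\ref{O:bend}, every class is the class of a horizontal wire. So \ref{G:onto} follows from Lemma~\ref{lem:thin}, its horizontal form, and \ref{G:conv}.

By periodicity and Lemma~\ref{lem:open}\ref{O:move}, there is $q$ such that translations by $q\Z^2$ preserve the classes of the finitely many wires in $\calV$. The relations $\sim$ and $\approx$ are translation invariant, so the same is true for all vertical wires and then for all horizontal wires.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proof}

The group of Section~\ref{sec:group} provides the certificate required in Section~\ref{sec:cert}.

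\begin{theorem}[Theorem~\ref{thm:A}, structural form]
\label{thm:precise}
Every pointed shift which satisfies \eqref{eq:H} has a certificate.
\end{theorem}

\begin{proof}
Let $G$, $D$, $\calV$, $\calH$ and $q$ be as in Sections~\ref{sec:wires} and~\ref{sec:group}. There are finitely many junctions with wires in $\calV\cup\calH$. So there is $\rho_0>D$ such that each of them is realised with core $\Lambda_{\rho_0}$.

Let $M$ be a multiple of $2q$, and put
$$
t:=\ell(M),\qquad n:=M-t-1,\qquad m:=K^{2t+1}\le KM^{1/50}.
$$
We take $M$ so large that
\begin{equation}
\label{eq:M}
t\ge D,\qquad n\ge\max\{n_0,m\},\qquad\rho_0+m+18t+K^{2D+1}<M/2 .
\end{equation}
Condition \ref{C:erase} holds because $\phi_X(n)\le\ell(n)\le t$. It remains to define the labels and to verify \ref{C:cell}.

\step{1}{Definition of the labels.}

Let $\sigma$ be a row word, and fix an admissible pattern which witnesses this. Its bands $[-t,t]\times[-m,0]$ and $[-t,t]\times[0,m]$ have closings $w_\sigma^-$ and $w_\sigma^+$. Keep the pattern between the two cuts and continue it by the closings. This gives a point $z_\sigma\in X$, supported in $[-t,t]\times\Z$, which has $\sigma$ on row $0$ and is a conversion from $w_\sigma^-$ to $w_\sigma^+$ in the rows $[-m,m]$. By Proposition~\ref{prop:group} we may define
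$$
[\sigma]:=[w_\sigma^-]=[w_\sigma^+].
$$

Let $w\in\calV$, and let $\sigma$ be its word on row $0$. Then $\sigma$ is a row word, and splicing $w$ with $z_\sigma$ shows that $w\to w^+_\sigma$. So $[\sigma]=[w]$. By Proposition~\ref{prop:junction}\ref{G:onto} the labelling is onto $G$, and the case $w=0$ shows that the zero word has label $1$.

Column words are treated in the same way, using Proposition~\ref{prop:junction}\ref{G:conv}.

\step{2}{If an admissible pattern on $\Lambda_M$ has sides $\sigma_W,\sigma_S,\sigma_N,\sigma_E$, then \eqref{eq:relation} holds.}

Extend the pattern above row $M$ by $\tau^{(0,M)}z_{\sigma_N}$. Extend it in the same way across the other three sides, and by $0$ elsewhere. The sides are supported in $[-t,t]$ and $t+1<M$, so the result lies in $X$. It realises a junction whose wires are translates of $w^-_{\sigma_W}$, $w^-_{\sigma_S}$, $w^+_{\sigma_N}$ and $w^+_{\sigma_E}$ by vectors of $q\Z^2$. Proposition~\ref{prop:junction} gives \eqref{eq:relation}.

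\step{3}{If \eqref{eq:relation} holds, then there is an admissible pattern on $\Lambda_M$ with these sides.}

Start from $\sigma_N$ on row $M$ and follow $\tau^{(0,M)}z_{\sigma_N}$ downwards. From row $M-m$ on, it equals a vertical wire of radius at most $t$ and class $[\sigma_N]$. Apply Lemma~\ref{lem:thin} in the downward direction, starting at that row. By \eqref{eq:M} we obtain a point $y_N\in X$ and a wire $w_N\in\calV$ of class $[\sigma_N]$ with the following properties. The point $y_N$ is supported in the columns $[-4t,4t]$, has $\sigma_N$ on row $M$, and equals $w_N$ on the rows $j\le M/2$.

Define $y_W,y_S,y_E$ and $w_W,w_S,w_E$ in the same way, working inwards from the other three sides. By \eqref{eq:relation} and Proposition~\ref{prop:junction}, the quadruple $(w_W,w_S,w_N,w_E)$ is a junction. Let $z$ realise it with core $\Lambda_{\rho_0}$.

On $\Lambda_{M/2}$ use the pattern $z$. On $[-4t,4t]\times[M/2,M]$ use $y_N$, and use $y_W,y_S,y_E$ on the three corresponding rectangles. Use $0$ on the rest of $\Lambda_M$. The points $z$ and $y_N$ agree on row $M/2$, and similarly on the other sides. The four rectangles are at distance at least $2$ from each other by \eqref{eq:M}. So the pattern is admissible, and it has the prescribed sides.
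\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition (a)  implies (b). Condition (b) implies that $\phi_X$ is bounded, and hence implies (c).

Assume (c). By Lemma~\ref{lem:normal}(ii), some $X^{[P]}$ is a pointed shift with filling function $o(\log n)$, so it satisfies \eqref{eq:H}. By Theorem~\ref{thm:precise} and Proposition~\ref{prop:cert} it is strongly irreducible. Lemma~\ref{lem:normal}(i) gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If the upper limit is zero, then $X$ is strongly irreducible by Theorem~\ref{thm:A}, and so $\phi_X$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Enumerate the triples which consist of an integer $P>r$, a point of $X$ fixed by $P\Z^2$, and a candidate certificate for the corresponding pointed shift $X^{[P]}$. Run the algorithm of Lemma~\ref{lem:check} on all of them in parallel, and halt as soon as one run halts.

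If this happens, then $X$ is nonempty, and it is strongly irreducible by Proposition~\ref{prop:cert} and Lemma~\ref{lem:normal}(i). Conversely, if $X$ is nonempty and strongly irreducible, then a valid triple exists by Lemma~\ref{lem:normal}(ii) and Theorem~\ref{thm:precise}.

For the last assertion, let $Z$ be any SFT on $\Z^2$. Add a new symbol and forbid it to be adjacent to an old one. The new SFT is the disjoint union of $Z$ and a constant configuration, so it is strongly irreducible exactly when $Z$ is empty. By Berger's theorem \cite{Berger}, no algorithm decides whether an SFT on $\Z^2$ is empty.
\end{proof}

\section{On the hypotheses}
\label{sec:limits}

We first show that Theorem~\ref{thm:A} fails for general subshifts.

\begin{proposition}
\label{prop:example}
There is a subshift of $\{0,1,2\}^{\Z^2}$ which has the uniform filling property and is not strongly irreducible.
\end{proposition}

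\begin{proof}
A \emph{diagonal} is a finite set $\{p+(i,i):0\le i\le k\}$, and its \emph{box} is the smallest rectangle which contains it. Let $X$ be the subshift which forbids a diagonal of $1$s together with a diagonal of $2$s when each of them meets the box of the other.

Let $x,y\in X$ and let $R$ be a rectangle. Define $z$ to be $x$ on $R$, $0$ on $R^{+1}\setminus R$, and $y$ elsewhere. A diagonal on which $z$ does not vanish lies either in $R$ or outside $R^{+1}$. A forbidden pair cannot lie in one of these two regions, since it would then occur in $x$ or in $y$. Nor can it be split between them, since the box of a diagonal in $R$ is contained in $R$. So $z\in X$, and $X$ has the uniform filling property.

For $g\ge1$, the sets $A:=\{(i,i):|i|\le g\}$ and $B:=A+(g,-g)$ are at distance $g$. The configuration equal to $1$ on $A$ and to $0$ elsewhere lies in $X$, and so does the configuration equal to $2$ on $B$ and to $0$ elsewhere. The centre of each of these diagonals lies in the box of the other. So no point of $X$ contains both patterns, and $X$ is not strongly irreducible.
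\end{proof}

Two questions remain open. The logarithm in Theorem~\ref{thm:A} comes from \ref{P:band}, which needs a band to be exponentially longer than it is thick. We do not know whether a planar SFT can have a filling function which is unbounded and $o(n)$. On $\Z^d$ with $d\ge3$, the sides of a collar have dimension at least two and need not admit periodic continuations. Our method then gives no information on whether uniform filling implies strong irreducibility.

\end{document}
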